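\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\oG}{\overline{\Gamma}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
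\newcommand{\trdeg}{\operatorname{tr.deg}}

\title[A geodesic flow that is not algebraically integrable]{A compact homogeneous space whose geodesic flow is not algebraically completely integrable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Gelfand-Zeitlin systems are polynomial integrable systems with single-valued complex flows. We show that a compact homogeneous space need not carry any system of this kind. Let $\Gamma\subset SU(3)$ be the Valentiner group. We prove that every complete commuting family of real integrals of the geodesic flow on $SU(3)/\Gamma$, polynomial in the momenta and of arbitrary degree, has in its linear span a Hamiltonian with multivalued complex flow. Hence the Mishchenko-Fomenko conjecture for homogeneous spaces, as formulated by Bolsinov and Jovanovi\'c, fails in the class of algebraically completely integrable systems. The proof degenerates the system to the minimal nilpotent orbit of $\mathfrak{sl}(3,\C)$ and estimates multiplicities on the flag variety.
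\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The Gelfand-Zeitlin functions form an integrable system on each regular adjoint orbit of $\mathfrak{gl}(n,\C)$ by work of Kostant and Wallach \cite{KW}, and of $\mathfrak{so}(n,\C)$ by work of Colarusso and Evens \cite{CE}. These systems are polynomial, and they are real on the compact form. Moreover, their complex flows are complete, and linear on commutative algebraic groups in the generic fibres. Thimm \cite{Th} used the same functions to integrate geodesic flows, and one would like to know how far this picture extends.

Let $K/H$ be a homogeneous space of a compact Lie group, with a normal metric. Bolsinov and Jovanovi\'c \cite{BJ1} showed that its geodesic flow is integrable in the noncommutative sense by integrals polynomial in the momenta. Following Mishchenko and Fomenko \cite{MF}, they conjectured that it is also Liouville integrable by such integrals \cite{BJ2} (see also Question 1 of \cite{Bo}). Many cases have been proved using chains of subalgebras, the argument shift, and compatible brackets \cite{BJ2, MP, DGJ, LP, JSV}. The natural analogue of a Gelfand-Zeitlin system on $K/H$ would be a solution which is \emph{algebraically completely integrable}. By this we mean that each component of a general complex level set is Zariski open in a commutative algebraic group, on which the flows are translations (cf.\ \cite{AMV}). In this paper we show that such a solution need not exist. To our knowledge, this is the first obstruction to integrability for a normal homogeneous space.

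In more detail, let $\Gamma\subset SU(3)$ be the Valentiner group. It has order $1080$, and its image in $PU(3)$ is the alternating group $A_{6}$. The bi-invariant metric makes $M=SU(3)/\Gamma$ a normal homogeneous, locally symmetric space of dimension $8$. Integrals of its geodesic flow that are polynomial in the momenta extend to regular functions on the cotangent bundle of $M_{\C}=SL(3,\C)/\Gamma$. A holomorphic vector field is called \emph{semicomplete} if all of its solutions are single-valued functions of complex time (Definition \ref{d:semi}).

\begin{thm}\label{thm:mainintro} (see Theorem \ref{thm:main})
Let $F_{1},\dots,F_{8}$ be real integrals of the geodesic flow on $M$ which are polynomial in the momenta, independent, and in involution. Then the Hamiltonian vector field on $T^{*}M_{\C}$ of some complex linear combination of the $F_{i}$ is not semicomplete. In particular, the system is not algebraically completely integrable, and its complex flows are not all complete.
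\end{thm}

We assume no bound on the degrees, no invariance under $SU(3)$, and no flatness of the moment map. On $SU(3)$ itself, the Gelfand-Zeitlin functions of the left and right moment maps give a system with complete complex flows. Thus the existence of such a system can be lost on passing to a finite quotient. The same proof applies to adjoint orbits.

\begin{thm}\label{thm:orbitintro} (see Theorem \ref{thm:orbit})
Let $\cO$ be a regular adjoint orbit in $\mathfrak{sl}(3,\C)$ that meets $\mathfrak{su}(3)$. There is no real polynomial integrable system on $\cO/\Gamma$ all of whose complex flows are single-valued.
\end{thm}

We do not settle the conjecture of Bolsinov and Jovanovi\'c itself, since it permits multivalued flows. Remark \ref{r:open} explains what remains to be done.

Adler and van Moerbeke \cite{AM} and Haine \cite{Ha} showed that many left invariant metrics on $SO(n)$ are not algebraically completely integrable by studying the poles of the solutions of the given Hamiltonian. That approach is not available here. The complex geodesic flow on $M$ is complete, and the obstruction lies in the remaining integrals, which are unknown. We first pass to leading terms, in the spirit of Ziglin's lemma \cite{Zi} and of \cite{VY}. The main step (Proposition \ref{p:descent}) shows that a real polynomial integrable system induces a \emph{polynomial} one on certain symplectic submanifolds of codimension two. We apply it to the triple cover of the nilpotent cone found in \cite{BK}, and obtain two commuting $\Gamma$-invariants on the minimal nilpotent orbit. A theorem of Guillot and Rebelo \cite{GR} then produces a valuation of small log discrepancy along which both invariants vanish to high order. We exclude this valuation by the method of maximal singularities from birational geometry \cite{Co, CS}. The standard inequality of Corti is too weak for this, and we sharpen it using the symplectic form.

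The paper is organized as follows. Section \ref{s:prelim} collects facts about semicomplete vector fields and the Valentiner group. In Section \ref{s:degen} we carry out the degeneration. In Section \ref{s:val} we construct the valuation, and in Section \ref{s:mult} we prove the multiplicity estimates and the two theorems. All varieties are complex.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}

\begin{nota}
\begin{enumerate}
\item Let $V=\C^{3}$, $G=SL(V)$, $\fg=\mathfrak{sl}(V)$ and $\fu=\mathfrak{su}(3)$. We identify $\fg$ with $\fg^{*}$ by the trace form.
\item The centre of $\Gamma$ is generated by $\zeta=\epsilon\cdot\mathrm{Id}$, where $\epsilon=e^{2\pi i/3}$. Let $\oG=\Gamma/\langle\zeta\rangle\cong A_{6}$.
\item Let $\N\subset\fg$ be the nilpotent cone, $\N_{reg}$ the regular nilpotent orbit, and $Y$ the minimal nilpotent orbit. Then $\dim Y=4$, and $\B=Y/\C^{\times}\subset\PP(V)\times\PP(V^{*})$ is the flag variety. The homogeneous components of $\C[Y]$ are $\C[Y]_{e}=H^{0}(\B,\cO(e,e))$.
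\item The degree of a $1$-cycle on $\B$ is its intersection number with $\cO(1,1)$. Recall that $\cO(1,1)^{3}=6$.
\item A \emph{real structure} on a symplectic variety $(W,\omega)$ is an antiholomorphic algebraic involution $\sigma$ with $\sigma^{*}\omega=\overline{\omega}$. It acts on functions by $f\mapsto\overline{f\circ\sigma}$, and we call the fixed functions \emph{real}. On $\fg$ we take $\sigma(x)=-x^{*}$. The induced involution of $\B$ interchanges the two projections, so it sends a divisor of bidegree $(i,j)$ to one of bidegree $(j,i)$.
\item We write $X_{f}=\{f,\cdot\}$ for the Hamiltonian vector field of $f$.
\end{enumerate}
\end{nota}

\subsection{Semicomplete vector fields}

Let $\Gamma$ act on a smooth variety $W$, and let $\xi$ be an invariant regular vector field. Given a piecewise smooth path $\tau:[0,1]\to\C$, a \emph{solution along} $\tau$ is a path $c:[0,1]\to W$ with $c'=\tau'\,\xi(c)$.

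\begin{dfn}\label{d:semi}
We say that $\xi$ is \emph{semicomplete modulo} $\Gamma$ if $c(1)\in\Gamma\cdot c(0)$ for every solution $c$ along every closed path $\tau$. A rational vector field has this property if it has it on the open set where it is regular.
\end{dfn}

When $\Gamma$, or its image in $\mathrm{Aut}(W)$, acts freely, this says that the induced vector field on $W/\Gamma$ is semicomplete in the sense of Rebelo (Proposition 2.7 of \cite{Re}). Complete vector fields are semicomplete, and the property is inherited by open sets and by invariant submanifolds. Part (2) of the next lemma is an observation of Ghys and Rebelo \cite{GhR}.

\begin{lem}\label{l:semi}
In this lemma, semicomplete means semicomplete modulo $\Gamma$.
\begin{enumerate}
\item If $\xi$ is semicomplete on a dense Zariski open subset of $W$, then it is semicomplete on $W$.
\item Let $\xi$ be tangent to the fibres of a smooth invariant morphism $W\to T$. The set of $t\in T$ such that $\xi$ is semicomplete on the fibre over $t$ is closed in the classical topology.
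\item Let $W\to W'$ be an equivariant morphism taking $\xi$ to $\xi'$, and suppose that every solution of $\xi'$ lifts to a solution of $\xi$. If $\xi$ is semicomplete, so is $\xi'$.
\item Let $W$ be symplectic, and let $F_{1},\dots,F_{n}$ be algebraically independent, commuting, invariant rational functions. Suppose that all constant linear combinations of the $X_{F_{i}}$ are semicomplete. Then $X_{f}$ is semicomplete for every invariant rational function $f$ algebraic over $\C(F_{1},\dots,F_{n})$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a solution $c$ along a closed path $\tau$. Solutions along $\tau$ exist for all initial points near $c(0)$ and depend continuously on them, and the condition $c(1)\in\Gamma\cdot c(0)$ is closed. This gives (2). It also gives (1), since the initial points whose solution meets a given proper subvariety form a set of measure zero. Part (3) is clear. In (4), we have $X_{f}=\sum\lambda_{i}X_{F_{i}}$ with $\lambda_{i}\in\C(F_{1},\dots,F_{n},f)$. The $\lambda_{i}$ are constant along solutions of $X_{f}$, so each solution in a suitable Zariski open set is a solution of a constant combination of the $X_{F_{i}}$.
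\end{proof}

\subsection{Admissible systems and their limits}

\begin{dfn}\label{d:adm}
Let $W$ be a smooth symplectic variety of dimension $2n$, with a symplectic action of $\Gamma$ and a real structure $\sigma$ commuting with $\Gamma$. An \emph{admissible system} on $W$ is a $\sigma$-stable Poisson commutative subalgebra $\A\subset\C[W]^{\Gamma}$ of transcendence degree $n$ such that $X_{f}$ is semicomplete modulo $\Gamma$ for all $f\in\A$.
\end{dfn}

No Poisson commutative subfield of $\C(W)$ has transcendence degree greater than $n$, and the algebraic closure in $\C(W)$ of a commutative subfield is again commutative. We use these facts without comment.

Suppose that $\C[W]$ is generated by a finite dimensional subspace $C_{1}\ni1$, and let $C_{k}=C_{1}^{k}$. For any subalgebra $\A\subset\C[W]$,
\begin{equation}\label{e:growth}
\dim(\A\cap C_{k})\ \text{ has exact order of growth }\ k^{\trdeg\A}.
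\end{equation}
The lower bound is clear. For the upper bound, restrict to an irreducible subvariety of dimension $\trdeg\A$ on which a transcendence basis of $\A$ stays independent. This restriction is injective on $\A$.

\begin{lem}\label{l:limit}
Let $\A$ be an admissible system on $W$. Let $\phi_{t}$ be an algebraic action of $\C$ or $\C^{\times}$ on $W$ which multiplies $\omega$ by scalars, commutes with $\Gamma$, and commutes with $\sigma$ for real $t$. Suppose that $C_{1}$ is stable under $\phi_{t}$, $\Gamma$ and $\sigma$. Then
$$
\A'=\bigcup_{k}\ \lim_{t\to\infty}\phi_{t}^{*}(\A\cap C_{k}),
$$
with limits taken in Grassmannians, is an admissible system stable under $\phi_{t}$. If $\A$ and the $C_{k}$ are stable under a linear operator commuting with all $\phi^{*}_{t}$, then so is $\A'$.
\end{lem}

\begin{proof}
Each limit exists and is fixed by $\phi_{t}$. It can be taken along real $t$, so it is $\sigma$-stable. Inclusions, products, vanishing of brackets and stability under an operator pass to the limit. The transcendence degree does not drop, by (\ref{e:growth}). Each element of $\A'$ is a limit, in some $C_{k}$, of functions with semicomplete Hamiltonian vector fields, so Lemma \ref{l:semi} (2) applies.
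\end{proof}

\subsection{The Valentiner group}\label{ss:val}

The following facts go back to Wiman \cite{Wi}; see \cite{Cr} for a modern account. They hold for $V^{*}$ as well as for $V$.

\begin{enumerate}
\item[(V1)] The group $\Gamma$ is perfect. Each of the $45$ involutions of $\oG$ fixes a line in $\PP(V)$ pointwise, and these lines form one orbit of length $45$. The other nontrivial elements have order $3$, $4$ or $5$, and have isolated fixed points.
\item[(V2)] The algebra $\C[V]^{\Gamma}$ is generated in degrees $6$, $12$, $30$ and $45$. The invariant curves of degree $12$ form a pencil.
\item[(V3)] An orbit in $\PP(V)$ either has length at least $72$, or has length $36$, $45$ or $60$ and a nonabelian stabilizer in $\oG$.
\end{enumerate}

\begin{lem}\label{l:lowdeg}
There are no nonzero invariants in $\C[Y]_{e}$ for $e=1,2,3$.
\end{lem}

\begin{proof}
The irreducible characters of $A_{6}$ have degrees $1,5,5,8,8,9,10$, and those of degree $5$ take the value $1$ on involutions. The $10$-dimensional $\oG$-module $S^{3}V$ has no invariants by (V2), and an involution has trace $-2$ on it. Hence it is irreducible. Now apply Schur's lemma to $\mathrm{End}(S^{3}V)\cong\bigoplus_{e\leq3}\C[Y]_{e}$.
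\end{proof}

\begin{lem}\label{l:plane}
An invariant effective divisor $D$ of degree $n$ on $\PP(V)$ has multiplicity at most $n/6$ at every point.
\end{lem}

\begin{proof}
We may assume that $D$ is reduced and that its components form one orbit. Let $\mu=\mult_{q}D$, and let $N\geq36$ be the length of the orbit of $q$. Choose an invariant curve $D'$ of degree $12$ through $q$, and let $\mu'=\mult_{q}D'$. If $N<72$, the stabilizer of $q$ acts irreducibly on the tangent plane by (V3), so $\mu'\geq2$. Thus $N\mu'\geq72$ in all cases. If $D$ and $D'$ have no common component, then $N\mu\mu'\leq12n$, and $\mu\leq n/6$. Otherwise $D\subset D'$, and $n=6$ or $12$. Since $D$ is reduced, $36\mu(\mu-1)\leq n(n-1)$, which again gives $\mu\leq n/6$.
\end{proof}

\begin{lem}\label{l:flag}
Let $Z$ be a nonzero invariant effective $1$-cycle on $\B$.
\begin{enumerate}
\item We have $\mult_{z}Z\leq\frac{1}{12}\deg Z$ for every $z\in\B$.
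\item We have $\deg Z\geq18$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $Z$ is reduced and that its components form one orbit. Let $d_{1},d_{2}$ be the degrees of its direct images in $\PP(V)$ and $\PP(V^{*})$, so that $\deg Z=d_{1}+d_{2}$. If one of them is zero, then $Z$ is a disjoint union of at least $36$ fibres of a projection, and both assertions hold. Otherwise $\mult_{z}Z$ is at most the multiplicity of each direct image at the image of $z$. Thus $\mult_{z}Z\leq d_{i}/6$ for $i=1,2$, which proves (1).

If $\deg Z<18$, then $d_{1}=d_{2}=6$ by (V2). Both images are smooth sextics by Lemma \ref{l:plane}, and $Z$ defines an equivariant isomorphism between them. An isomorphism of smooth plane sextics is induced by a projective transformation. As $\Gamma$ is perfect, it follows that $V\cong V^{*}$ as $\Gamma$-modules. This is impossible, since $\zeta$ acts by different scalars.
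\end{proof}

\section{Degeneration to the minimal nilpotent orbit}\label{s:degen}

In this section we show that a counterexample to Theorem \ref{thm:mainintro} gives rise to a pair of commuting invariants on $Y$. On a product of two varieties, $\Gamma$ always acts on the second factor only.

\subsection{Reduction to the nilpotent cone}

We identify $T^{*}G$ with $G\times\fg$ by left translation, so that $T^{*}M_{\C}=(G\times\fg)/\Gamma$. The geodesic flow is $(g,x)\mapsto(g\exp(tx),x)$. Its integrals of bounded degree in $x$ are sums of Killing tensors, so they form a finite dimensional space stable under left translation by $SU(3)$. Therefore they are regular functions on $G\times\fg$.

\begin{prop}\label{p:orbits}
Let $F_{1},\dots,F_{8}$ be as in Theorem \ref{thm:mainintro}, and suppose that all linear combinations of the $X_{F_{i}}$ are semicomplete on $T^{*}M_{\C}$. Then there are regular orbits $\cO_{1},\cO_{2}\subset\fg$ meeting $\fu$ such that $\cO_{1}\times\cO_{2}$ has an admissible system.
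\end{prop}

\begin{proof}
For very general $x$, the group $\exp(\C x)$ is Zariski dense in the torus $Z_{G}(x)$. By continuity, $F_{i}(gz,x)=F_{i}(g,x)$ for all regular semisimple $x$ and all $z\in Z_{G}(x)$. In particular, the $F_{i}$ commute with $c_{2}=\mathrm{Tr}(x^{2})$ and $c_{3}=\mathrm{Tr}(x^{3})$. Six of the $F_{i}$ are independent together with $c_{2},c_{3}$, so they remain independent on $G\times\cO$ for a general orbit $\cO$ meeting $\fu$. The map
$$
G\times\cO\to\cO\times(-\cO),\qquad (g,x)\mapsto(\Ad(g)x,-x),
$$
is the symplectic reduction by the complete flows of $c_{2}$ and $c_{3}$. The $F_{i}$ descend to commuting real invariant functions on the target. Since $X_{F_{i}}$ commutes with these flows, and they are transitive on the fibres, solutions lift. We conclude by Lemma \ref{l:semi} (3) and (4).
\end{proof}

\begin{prop}\label{p:cone}
Let $\cO_{1},\cO_{2}$ be regular orbits meeting $\fu$. If $\cO_{1}\times\cO_{2}$ has an admissible system $\A$, then so does $\N_{reg}\times\N_{reg}$.
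\end{prop}

\begin{proof}
For the filtration by degree, $\mathrm{gr}\,\C[\cO_{1}\times\cO_{2}]=\C[\N\times\N]$ by Kostant's theorem \cite{Ko}. The algebra $\mathrm{gr}\,\A$ is commutative and $\sigma$-stable, consists of invariants, and has transcendence degree $6$ by (\ref{e:growth}). The varieties $t\cO_{1}\times t\cO_{2}$, for $t\neq0$, form a smooth family with fibre $\N_{reg}\times\N_{reg}$ at $t=0$. An element of $\mathrm{gr}\,\A$ is the value at $t=0$ of a regular function $\sum_{j}t^{k_{j}}f_{j}(x/t)$ on this family, where $f_{j}\in\A$ has degree $k_{j}$. For $t\neq0$ its Hamiltonian vector field is, up to a constant factor, a dilate of that of an element of $\A$. Now apply Lemma \ref{l:semi} (2).
\end{proof}

\subsection{Descent in codimension two}

Restricting an integrable system to a symplectic submanifold may destroy its completeness, and ratios of leading terms are only rational functions. The next result uses the real structure to recover enough regular functions.

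\begin{prop}\label{p:descent}
Let $W$ be as in Definition \ref{d:adm}, of dimension $2n+2$. Let $W_{0}$ be a connected component of the fixed locus of $\zeta$ which has codimension two and is stable under $\Gamma$ and $\sigma$. If $W$ has an admissible system $\A$, then so does $W_{0}$.
\end{prop}

\begin{proof}
The normal bundle of $W_{0}$ is $\cL\oplus\cL^{-1}$, where $\zeta$ acts on the summands by $\epsilon$ and $\epsilon^{-1}$, and the summands are paired by $\omega$. Since $\sigma$ is antilinear and commutes with $\zeta$, it interchanges them. By the equivariant Darboux theorem, near each point of $W_{0}$ we may identify $W$ analytically with $W_{0}\times\C^{2}$, so that
$$
\{\,,\}=\{\,,\}_{0}+\{\,,\}_{\perp},\qquad \{u,w\}_{\perp}=1,\qquad \zeta\cdot(u,w)=(\epsilon u,\epsilon^{-1}w).
$$
Here $\{\,,\}_{0}$ is the bracket of $W_{0}$, and $u,w$ are the coordinates on $\C^{2}$. Let $v$ be the order of vanishing along $W_{0}$. We expand a rational function as $f=\sum_{j\geq v(f)}f_{j}$, with $f_{j}$ rational and homogeneous of degree $j$ in $(u,w)$.

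\smallskip\noindent
\emph{Step 1.} If $a\in\A$, then $a_{1}=0$ by $\zeta$-invariance. Hence the restrictions to $W_{0}$ of elements of $\A$ commute, and they form an algebra of transcendence degree at most $n$. So $\A$ contains nonzero elements with $v>0$, and also real ones. Let $K$ be the fraction field of $\A$, and let $K_{0}$ be the residue field of $v$ on $K$. The residue field of $v$ on $\C(W)$ has transcendence degree $2n+1$, and its transcendence degree over $K_{0}$ is at most that of $\C(W)$ over $K$, which is $n+1$. Thus $\trdeg K_{0}\geq n$.

\smallskip\noindent
\emph{Step 2.} Let $f\in K$ with $v(f)=0$, and let $a\in\A$ be nonzero with $v(a)=m>0$. Put $g=a_{m}$. We claim that
\begin{equation}\label{e:normalform}
f_{0}\in\C(W_{0}),\qquad f_{1}=0,\qquad f_{2}=c\,uw,\qquad \{f_{0},g\}_{0}+\{f_{2},g\}_{\perp}=0,
\end{equation}
where $c$ is a meromorphic function on $W_{0}$. Recall that if a homogeneous rational function $\varphi$ of degree $j$ on $\C^{2}$ commutes with a nonzero form $g$ of degree $m>0$, then $\varphi^{m}/g^{j}$ is constant. We expand the equation $\{f,a\}=0$. In degree $m-2$ it reads $\{f_{0},g\}_{\perp}=0$, so $f_{0}$ does not depend on $(u,w)$. In degree $m-1$ it then reads $\{f_{1},g\}_{\perp}=0$. So $f_{1}^{m}$ is a polynomial in $(u,w)$, and $f_{1}$ is a linear form. It is $\zeta$-invariant, hence zero. In degree $m$ we obtain the last equation of (\ref{e:normalform}).

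Fix a general point of $W_{0}$. Suppose that $f_{2}$ has a pole of order $k>0$ along a line $u'=0$ in $\C^{2}$, and let $j\geq0$ be the order of $g$ along this line. In linear coordinates $(u',w')$, the leading terms of $f_{2}$ and $g$ are multiples of $u'^{-k}w'^{k+2}$ and $u'^{j}w'^{m-j}$. Their Jacobian has coefficient $-(km+2j)\neq0$, so $\{f_{2},g\}_{\perp}$ has order exactly $j-k-1$. On the other hand, $\{f_{0},g\}_{0}$ is a derivative of $g$ with respect to the point of $W_{0}$. The multiplicities of the roots of $g$ are constant near a general point, so this derivative has order at least $j-1$. This is a contradiction. Thus $f_{2}$ is a quadratic form, and $f_{2}=c\,uw$ by $\zeta$-invariance.

\smallskip\noindent
\emph{Step 3.} By (\ref{e:normalform}), the degree $0$ term of the bracket of two such functions $f,f'$ is $\{f_{0},f'_{0}\}_{0}$. Hence $K_{0}$ is a commutative subfield of $\C(W_{0})^{\Gamma}$, and $\trdeg K_{0}=n$. Let $\A_{0}$ consist of the elements of $\C[W_{0}]^{\Gamma}$ that are algebraic over $K_{0}$. It is commutative and $\sigma$-stable.

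Suppose now that $a$ is real, and write $g=\sum g_{j}u^{j}w^{m-j}$. Since $\sigma$ interchanges $\cL$ and $\cL^{-1}$, we have $g_{j}\neq0$ if and only if $g_{m-j}\neq0$. Take the largest $j$ with $g_{j}\neq0$, and set
$$
b(a)=g_{j}\,g_{m-j}.
$$
The two factors are sections of mutually inverse powers of $\cL$, so $b(a)$ is a nonzero element of $\C[W_{0}]^{\Gamma}$. By (\ref{e:normalform}) we have $\{f_{0},g_{i}\}_{0}=(2i-m)c\,g_{i}$ for all $i$. Therefore $b(a)$ commutes with $K_{0}$, and so $b(a)\in\A_{0}$.

The field $K_{0}$ is generated by the residues $f_{0}$ of real elements $f\in K$ with $v(f)=0$. Such an element is a quotient $a'/a''$ of real elements of $\A$ of the same positive order, and then $f_{0}^{2}=b(a')/b(a'')$. It follows that $\trdeg\A_{0}=n$.

\smallskip\noindent
\emph{Step 4.} Let $f\in K$ with $v(f)=0$. By Lemma \ref{l:semi} (4), $X_{f}$ is semicomplete modulo $\Gamma$. Let $\cW\to\C$ be the deformation of $W$ to the normal bundle of $W_{0}$. In our local charts, $\cW\to W$ is given by $(y,u,w,t)\mapsto(y,tu,tw)$, and $X_{f}$ lifts to the vector field
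$$
\sum_{j}t^{j}\{f_{j},\cdot\}_{0}+\sum_{j}t^{j-2}\{f_{j},\cdot\}_{\perp}.
$$
By (\ref{e:normalform}), this is regular at a general point of the fibre $t=0$, where it equals $X_{f_{0}}+c\,(w\partial_{w}-u\partial_{u})$. By Lemma \ref{l:semi} (2) and (1), this last field is semicomplete modulo $\Gamma$. It is regular over a dense open subset of $W_{0}$, and is tangent to the zero section. Hence $X_{f_{0}}$ is semicomplete modulo $\Gamma$. Lemma \ref{l:semi} (4) now shows that $\A_{0}$ is admissible.
\end{proof}

\begin{cor}\label{c:descent}
If $\N_{reg}\times\N_{reg}$ has an admissible system, then so does $\N_{reg}\times Y$.
\end{cor}

\begin{proof}
The simple Lie algebra of type $G_{2}$ decomposes as $\fg\oplus V\oplus V^{*}$, and $\sigma$ extends to its compact conjugation. Let $\widetilde{\cO}$ be its minimal nilpotent orbit, which has dimension $6$. The projection $\widetilde{\cO}\to\fg$ is Poisson and has image in $\N$. It identifies a dense open subset of $\widetilde{\cO}$ with the triple cover of $\N_{reg}$, whose deck group is $\langle\zeta\rangle$ \cite{BK}. Since $\N$ is normal, $\C[\N_{reg}]=\C[\N]$. So an admissible system pulls back to one on $W=\N_{reg}\times\widetilde{\cO}$, by Lemma \ref{l:semi} (1).

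The roots of $\fg$ are long in $G_{2}$, so $Y$ is a closed subvariety of $\widetilde{\cO}$ fixed by $\zeta$. For $x\in Y$ we have $T_{x}\widetilde{\cO}=[\fg,x]\oplus xV\oplus xV^{*}$, and the last two summands are lines on which $\zeta$ acts nontrivially. Thus Proposition \ref{p:descent} applies to $W_{0}=\N_{reg}\times Y$.
\end{proof}

\subsection{Removing the first factor}

\begin{dfn}\label{d:pair}
An \emph{admissible pair} consists of algebraically independent, commuting functions $F_{1},F_{2}\in\C[Y]^{\Gamma}$, homogeneous of the same degree, with the following properties.
\begin{enumerate}
\item All linear combinations of $X_{F_{1}}$ and $X_{F_{2}}$ are semicomplete modulo $\Gamma$.
\item We can write $F_{i}=L_{i}\prod_{j}P_{j}^{j}$ with homogeneous $L_{i},P_{j}\in\C[Y]^{\Gamma}$, such that the divisors of $L_{1}$ and $L_{2}$ on $\B$ have no common component, and the divisor of each $P_{j}$ is reduced.
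\end{enumerate}
\end{dfn}

Condition (2) is not automatic, because $\C[Y]$ is not factorial.

\begin{prop}\label{p:pair}
If $\N_{reg}\times Y$ has an admissible system, then an admissible pair exists.
\end{prop}

\begin{proof}
Choose a $\sigma$-stable affine open set $Q\subset\B$ with real \'etale coordinates $q_{1},q_{2},q_{3}$, and let $p_{1},p_{2},p_{3}$ be the conjugate momenta. The Springer map $T^{*}Q\to\N$ is birational, symplectic, and compatible with $\sigma$. So we obtain an admissible system $\A$ on $T^{*}Q\times Y$. The ring of regular functions on this variety is $R[p_{1},p_{2},p_{3}]$, where $R=\C[Q]\otimes\C[Y]$.

The six derivations $\partial/\partial p_{i}$ and $q_{i}\,\partial/\partial p_{i}$ are real, Hamiltonian and locally nilpotent, and they commute. Applying Lemma \ref{l:limit} six times, we may assume that $\A$ is stable under all of them. Let $f\in\A$ and $h=\partial f/\partial p_{i}$. Then $h$ and $q_{i}h$ lie in $\A$, so
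$$
0=\{q_{i}h,f\}=h\{q_{i},f\}=\pm h^{2}.
$$
Hence $\A\subset R$. We apply Lemma \ref{l:limit} once more, to the simultaneous dilation of $Y$ and of the momenta. We may then assume that $\A\subset R$ is graded by the degree in $\C[Y]$.

Since $\trdeg\A=5$, there are two real homogeneous elements of $\A$ that are algebraically independent over $\C(Q)$. After taking powers, they have the same degree. Let $F_{1},F_{2}\in\C[Y]^{\Gamma}$ be their values at a general point $q\in Q$. These are independent and commute. For $f\in R$, the flow of $X_{f}$ fixes $q$, acts on $Y$ by the flow of $f(q,\cdot)$, and changes the momenta by a quadrature. So property (1) follows from Lemma \ref{l:semi} (3).

Write the common part of the divisors of $F_{1}$ and $F_{2}$ on $\B$ as $\sum_{j}jD_{j}(q)$, where the $D_{j}(q)$ are reduced and have no common components. The bidegree of $D_{j}(q)$ is constant for $q$ in a dense open set, and $\sigma$ carries $D_{j}(q)$ to $D_{j}(\sigma q)$. Therefore this bidegree has the form $(e_{j},e_{j})$, and $D_{j}(q)$ is the divisor of some $P_{j}\in\C[Y]_{e_{j}}$. The function $P_{j}$ is invariant because $\Gamma$ is perfect. This gives (2).
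\end{proof}

\section{The general fibre and a valuation at infinity}\label{s:val}

Throughout this section, $F_{1},F_{2}$ is an admissible pair and $X_{i}=X_{F_{i}}$.

\subsection{A divisor at infinity}

Let $\fX$ be a $\C^{\times}$-equivariant resolution of the projective closure $\mathrm{Proj}\,\C[Y]^{\Gamma}[t]$ of $Y/\oG$. We choose it so that $(F_{1},F_{2})$ extends to a morphism $\fX\to\PP^{2}$, and so that it is an isomorphism over the part of $Y/\oG$ where $\oG$ acts freely. Let $D_{\infty}$ be the pullback of the ample $\mathbb{Q}$-divisor $t=0$.

\begin{prop}\label{p:divisor}
There is a component $E'$ of $D_{\infty}$ dominating $\PP^{2}$ such that one of the following holds.
\begin{enumerate}
\item[(a)] The form $\omega^{2}$ has a pole along $E'$.
\item[(b)] The form $\omega$ is regular and nondegenerate at the general point of $E'$.
\end{enumerate}
\end{prop}

We use the following result, which is Theorem B of \cite{GR}; see also the Main Theorem and Section 2.1 of \cite{Gu}.

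\begin{thm}[Guillot-Rebelo]\label{thm:GR}
Let $\xi$ be a nonzero semicomplete rational vector field on a smooth projective surface. After a birational transformation, either $\xi$ is regular, or it has a rational first integral, or it preserves a rational or elliptic fibration and its poles lie in fibres.
\end{thm}

If $\xi$ has a first integral, then its restriction to a component of a general fibre is a semicomplete vector field on a curve, and so has no poles \cite[Section 2.1]{Gu}. That curve is then rational or elliptic. So in every case $\xi$ is regular on some model outside finitely many fibres of a rational or elliptic fibration, or is regular everywhere.

\begin{proof}[Proof of Proposition \ref{p:divisor}]
The fixed locus in $Y$ of a nontrivial element of $\oG$ is symplectic of dimension at most $2$, and $F_{1},F_{2}$ commute on it. So it does not dominate $\PP^{2}$. Let $S$ be a connected component of a general fibre of $\fX\to\PP^{2}$, and let $S^{0}=S\setminus D_{\infty}$. Then $S$ is a smooth projective surface, and $S^{0}$ lies in the free part of $Y/\oG$. The divisor $D_{\infty}|_{S}$ is big. The form $\Omega=\omega^{2}/(dF_{1}\wedge dF_{2})$ is regular on $S^{0}$, and $\Omega(X_{1},X_{2})$ is a nonzero constant. All linear combinations of $X_{1}$ and $X_{2}$ are semicomplete on $S^{0}$.

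If $\Omega$ has a pole on $S$, then (a) holds, since the fibre is general. Suppose instead that $\Omega$ is regular. Then $S$ is not uniruled, and every smooth projective model of $S$ maps to its minimal model $S_{min}$. An elliptic fibration on such a model descends to $S_{min}$, because the exceptional curves lie in an effective canonical divisor, which has degree zero on the fibres. By Theorem \ref{thm:GR}, the poles on $S_{min}$ of each combination $c_{1}X_{1}+c_{2}X_{2}$ are either empty or contained in fibres of an elliptic fibration. There are at most countably many such fibrations, and uncountably many ratios $[c_{1}:c_{2}]$. So either $X_{1}$ and $X_{2}$ are both regular on $S_{min}$, or the poles of both lie in fibres of a single fibration.

The image of $D_{\infty}|_{S}$ in $S_{min}$ is big, so it is nonzero and is not contained in fibres. Thus $X_{1}$ and $X_{2}$ are regular along some component of $D_{\infty}|_{S}$. They are independent at its general point, because $\Omega$ is regular. Since the fibre is general, the same holds along a component $E'$ of $D_{\infty}$ dominating $\PP^{2}$. Near a general point of $E'$ we may therefore choose coordinates $(\tau_{1},\tau_{2},F_{1},F_{2})$ on $\fX$ with $X_{i}=\partial/\partial\tau_{i}$. In these coordinates
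$$
\omega=\pm(d\tau_{1}\wedge dF_{1}+d\tau_{2}\wedge dF_{2})+h\,dF_{1}\wedge dF_{2}
$$
with $h$ meromorphic. As $\omega$ is closed, $h$ depends only on $F_{1},F_{2}$. So it has no pole along $E'$, and (b) holds.
\end{proof}

\subsection{The induced valuation on the flag variety}

We recall the logarithmic order of a differential form. Let $\nu$ be a positive integer multiple of $\ord_{E}$, where $E$ is a prime divisor on a smooth model of a function field. Let $s$ be a local equation of $E$, and let $t_{1},t_{2},\dots$ restrict to a transcendence basis of $\C(E)$. Write a rational form $\beta$ in terms of $ds/s$ and the $dt_{i}$, and let $\nu(\beta)$ be the least value of $\nu$ on its coefficients. Then
\begin{equation}\label{e:logorder}
\nu(d\beta)\geq\nu(\beta),\qquad \nu(\beta\wedge\beta')\geq\nu(\beta)+\nu(\beta').
\end{equation}
The order is compatible with pullback from any subfield on which $\nu$ is nontrivial. If $\nu$ has a centre on a smooth variety, then forms regular there have order at least $0$, and the order of a local volume form is the \emph{log discrepancy} $A(\nu)$. For a section $f$ of a line bundle, $\nu(f)$ is computed in a trivialization at the centre.

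\begin{prop}\label{p:valuation}
There are a valuation $v$ of $\C(Y)$ with value group $\Z$, and integers $m\geq1$ and $1\leq r\leq5$, with the following properties. The restriction $\nu$ of $v$ to $\C(\B)$ is a multiple of a divisorial valuation, and:
\begin{enumerate}
\item We have $v(f)=\nu(f)-me$ for $f\in\C[Y]_{e}$, and $v(F_{1})=v(F_{2})=0$.
\item The values of $v$ on $\Gamma$-invariants lie in $r\Z$. The centre of $\nu$ on $\B$ is fixed pointwise by an element of $\oG$ of order $r$.
\item One of the following holds.
\begin{enumerate}
\item[(a)] $A(\nu)\leq2m$.
\item[(b)] $A(\nu)=2m+r$, we have $v(\{f,g\})\geq v(f)+v(g)-r$ for all $f,g$, and some $2$-form $\beta$ regular at the centre of $\nu$ has $\nu(\beta)=m$.
\end{enumerate}
\end{enumerate}
\end{prop}

\begin{proof}
Let $v=\ord_{E}$ be a valuation of $\C(Y)$ lying over $\ord_{E'}$, with ramification index $r$. Its inertia group is a cyclic subgroup of $\oG$ of order $r$ which acts trivially on the residue field. This gives $r\leq5$ and (2). We have $v(F_{i})=0$ because $E'$ dominates $\PP^{2}$.

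Let $-m$ be the least value of $v$ on $\C[Y]_{1}$, attained at $x_{0}$. Then $m>0$, since $E'$ lies at infinity. We have $\C(Y)=\C(\B)(x_{0})$, and the centre of $\nu$ meets the set $x_{0}\neq0$. This gives (1), which shows that $\nu$ is nontrivial. The group $\C^{\times}$ is connected, so it preserves $E'$ and $v$. Hence
$$
v\Big(\sum_{j}\varphi_{j}x_{0}^{j}\Big)=\min_{j}\big(\nu(\varphi_{j})-mj\big)\qquad\text{for }\varphi_{j}\in\C(\B).
$$
It follows that $\nu$ is a multiple of a divisorial valuation, and that a basis of logarithmic $1$-forms for $\nu$, together with $dx_{0}/x_{0}$, is such a basis for $v$.

Let $\alpha$ be the contraction of $\omega$ with the Euler vector field. Then $\omega=d\alpha$ and $\alpha=x_{0}\alpha_{0}$, where $\alpha_{0}$ is a contact form on the open set $x_{0}\neq0$ of $\B$. Thus
\begin{equation}\label{e:omega}
\omega=\frac{dx_{0}}{x_{0}}\wedge\alpha+x_{0}\,d\alpha_{0},\qquad
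\omega^{2}=2x_{0}^{2}\,\frac{dx_{0}}{x_{0}}\wedge\alpha_{0}\wedge d\alpha_{0}.
\end{equation}
Therefore $v(\omega^{2})=A(\nu)-2m$. The logarithmic order of $\omega^{2}$ along $E'$ is at most $0$ in case (a) of Proposition \ref{p:divisor}, and is $1$ in case (b). Multiplying by $r$ gives the statements about $A(\nu)$.

Assume case (b), and let $s'$ be a local equation of $E'$. The Poisson bivector is regular along $E'$, so it is $1/s'$ times a logarithmic bivector. Logarithmic vector fields lift to logarithmic vector fields along $E$, and these do not decrease $v$. Since $v(s')=r$, we obtain the inequality for brackets.

The forms $\omega$ and $\alpha$ are regular along $E'$, hence along $E$. The restriction of $\omega$ to $E'$ is nonzero by nondegeneracy, so $d(\alpha|_{E})\neq0$. Thus the logarithmic form $(dx_{0}/x_{0})\wedge\alpha$ has residue $-m\,\alpha|_{E}\neq0$, whereas $\omega$ has residue zero. By (\ref{e:omega}), $x_{0}\,d\alpha_{0}$ is a logarithmic form with nonzero residue. So $v(x_{0}\,d\alpha_{0})=0$, and we may take $\beta=d\alpha_{0}$.
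\end{proof}

\section{Multiplicities and the main theorem}\label{s:mult}

\subsection{Two local inequalities}

The first inequality below is due to Corti. The second takes advantage of the $2$-form in Proposition \ref{p:valuation} (3b).

\begin{lem}\label{l:local}
Let $\nu$ be a positive integer multiple of a divisorial valuation on a smooth threefold, with centre of codimension at least two. Let $z$ be a point of the centre. Let $f,g$ be coprime functions near $z$ with $\nu(f),\nu(g)>0$, and let $Z$ be the intersection cycle of their divisors.
\begin{enumerate}
\item We have $\mult_{z}Z\geq4\,\nu(f)\nu(g)/A(\nu)^{2}$.
\item Suppose that the centre is $z$, that $A(\nu)=2m+r$ with $r\geq0$, and that some $2$-form $\beta$ regular at $z$ has $\nu(\beta)=m$. Then $m\geq2$, and
$$
\mult_{z}Z\geq\frac{\nu(f)\,\nu(g)}{(m-1)(m+r)}.
$$
\end{enumerate}
\end{lem}

\begin{proof}
Choose positive integers $a,b,n$ with $a\nu(f)=b\nu(g)=n$. The ideal $(f^{a},g^{b})$ has log canonical threshold at most $A(\nu)/n$ at $z$. So does its restriction to a general smooth surface through $z$, and this restriction has multiplicity $ab\cdot\mult_{z}Z$. An ideal of finite colength on a smooth surface with log canonical threshold $\lambda$ has multiplicity at least $4/\lambda^{2}$ \cite{Co, dFEM}. This proves (1).

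For (2), let $x,y,p$ be general linear combinations of a system of local coordinates at $z$. Define integers $w_{1},w_{2},w_{3}$ by
$$
\nu(x)=w_{1},\qquad \nu(dx\wedge dy)=w_{1}+w_{2},\qquad \nu(dx\wedge dy\wedge dp)=w_{1}+w_{2}+w_{3}.
$$
They are positive by (\ref{e:logorder}). By generality, $dx\wedge dy$ has the least order among the $2$-forms regular at $z$. So $k=w_{1}+w_{2}$ satisfies $2\leq k\leq m$, and
\begin{equation}\label{e:w}
w_{2}w_{3}\leq(k-1)(2m+r-k)\leq(m-1)(m+r).
\end{equation}
For $\varphi\in\C[x,y,p]$ and $\psi\in\C[x,y]$ we have
$$
(\partial_{p}\varphi)\,dx\wedge dy\wedge dp=dx\wedge dy\wedge d\varphi,\qquad (\partial_{y}\psi)\,dx\wedge dy=dx\wedge d\psi.
$$
Hence $\nu(\partial_{p}\varphi)\geq\nu(\varphi)-w_{3}$ and $\nu(\partial_{y}\psi)\geq\nu(\psi)-w_{2}$. Given $\varphi\neq0$, let $l$ be its degree in $p$, and let $j$ be the degree of $\partial_{p}^{l}\varphi$ in $y$. Then $\partial_{y}^{j}\partial_{p}^{l}\varphi$ is a nonzero polynomial in $x$, say of order $i$ at $0$. The monomial $x^{i}y^{j}p^{l}$ occurs in $\varphi$, and
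$$
\nu(\varphi)\leq iw_{1}+jw_{2}+lw_{3}.
$$
Let $\fa_{N}$ be the ideal of functions at $z$ with $\nu\geq N$. We have shown that the monomials with $iw_{1}+jw_{2}+lw_{3}<N$ are linearly independent modulo $\fa_{N}$. So $\fa_{N}$ has colength at least $N^{3}/(6w_{1}w_{2}w_{3})$.

We may assume that $n=cw_{1}$ for an integer $c$. The ideal $I=(f^{a},g^{b},x^{c})$ has multiplicity $abc\cdot\mult_{z}Z$, since $x$ is general. Also $I^{N}\subset\fa_{nN}$ for all $N$. Therefore $abc\cdot\mult_{z}Z\geq n^{3}/(w_{1}w_{2}w_{3})$, that is, $\mult_{z}Z\geq\nu(f)\nu(g)/(w_{2}w_{3})$. We conclude by (\ref{e:w}).
\end{proof}

\subsection{Nonexistence of admissible pairs}

\begin{thm}\label{thm:nopair}
There is no admissible pair.
\end{thm}

\begin{proof}
Suppose that $F_{i}=L_{i}\prod P_{j}^{j}$ is one, and take $v,\nu,m,r$ from Proposition \ref{p:valuation}. We refer to the alternatives in part (3) of that proposition as cases (a) and (b). We first choose $f,g\in\C[Y]_{e}$, with $e\geq4$, whose divisors on $\B$ have no common component.

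Suppose that $v(P_{j})\leq0$ for all $j$. Since $v(F_{i})=0$, we have $v(L_{i})\geq0$. We take $f=L_{1}$ and $g=L_{2}$. Their degree $e$ is positive because $F_{1}$ and $F_{2}$ are independent, so $e\geq4$ by Lemma \ref{l:lowdeg}. Here
\begin{equation}\label{e:mobile}
\nu(f)\geq me,\qquad \nu(g)\geq me.
\end{equation}

Otherwise some $P=P_{j}$ has $v(P)>0$, and so $v(P)\geq r$. Its degree $e$ is again at least $4$. As in \cite{EKL}, we differentiate: let $f=P$ and $g=\{x,P\}$ for a general $x\in\C[Y]_{1}$. The divisor of $P$ is reduced and $G$ is transitive on $\B$, so the divisors of $f$ and $g$ have no common component. In a local trivialization, $g=\xi(P)+hP$ with a regular vector field $\xi$ and a regular function $h$. If $\theta$ is a local volume form, then $\xi(P)\,\theta=dP\wedge\iota_{\xi}\theta$, so $\nu(g)\geq\nu(P)-A(\nu)$. In case (b) we use instead the estimate $v(g)\geq v(x)+v(P)-r\geq-m$. Thus
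\begin{equation}\label{e:fixed}
\nu(f)\geq me+r,\qquad
\nu(g)\geq\begin{cases} m(e-2)&\text{in case (a)},\\ m(e-1)&\text{in case (b)}.\end{cases}
\end{equation}

With either choice, $f$ and $g$ vanish on the centre of $\nu$, so the centre is a point or a curve. Let $Z$ be the intersection cycle of their divisors. It has degree $6e^{2}$. The estimates (\ref{e:mobile}) and (\ref{e:fixed}) hold equally for every $\oG$-translate of $\nu$, since $L_{i}$ and $P$ are invariant and the estimates are valid for all $x$. Applying Lemma \ref{l:flag} (1) to $\sum_{\gamma\in\oG}\gamma Z$, we find that for every $z\in\B$,
\begin{equation}\label{e:global}
\min_{\gamma\in\oG}\ \mult_{\gamma z}Z\leq e^{2}/2.
\end{equation}

\smallskip\noindent
\emph{Case (a).} We have $\nu(f)\nu(g)>m^{2}e(e-2)$ and $A(\nu)\leq2m$. By Lemma \ref{l:local} (1), the multiplicity of $Z$ at every point of every translate of the centre exceeds $e(e-2)\geq e^{2}/2$. This contradicts (\ref{e:global}).

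\smallskip\noindent
\emph{Case (b), when the centre is a curve $C$.} We have $\nu(f)\nu(g)>\frac{3}{4}m^{2}e^{2}$. By Lemma \ref{l:local} (1), each translate of $C$ occurs in $Z$ with coefficient greater than
$$
\frac{3m^{2}e^{2}}{(2m+r)^{2}}\geq\frac{3e^{2}}{(2+r)^{2}}.
$$
So the union of the translates has degree less than $2(2+r)^{2}$. For $r=1$ this contradicts Lemma \ref{l:flag} (2). If $r>1$, then $C$ is fixed pointwise by an element of order $r$, and so is its image in $\PP(V)$ and in $\PP(V^{*})$. One of these images is a curve. By (V1), we have $r=2$, and the union of the translates has degree at least $45>32$. This is again a contradiction.

\smallskip\noindent
\emph{Case (b), when the centre is a point.} By Lemma \ref{l:local} (2) and (\ref{e:global}),
\begin{equation}\label{e:last}
2\,\nu(f)\nu(g)\leq e^{2}(m-1)(m+r).
\end{equation}
Under (\ref{e:mobile}), this gives $2m^{2}\leq(m-1)(m+5)$, that is, $(m-2)^{2}+1\leq0$, which is false. Under (\ref{e:fixed}), it gives $\delta(r)\leq0$, where
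$$
\delta(r)=2m(e-1)(me+r)-e^{2}(m-1)(m+r).
$$
The function $\delta$ is affine in $r$, and $\delta(0)=me\,(m(e-2)+e)>0$. Since $e\geq4$,
\begin{align*}
\delta(5)&=e^{2}(m^{2}-4m+5)+e(10m-2m^{2})-10m\\
&\geq e(2m^{2}-6m+20)-10m\ \geq\ 8m^{2}-34m+80\ >\ 0.
\end{align*}
Thus $\delta(r)>0$ for $1\leq r\leq5$, and (\ref{e:last}) is impossible.
\end{proof}

\subsection{Conclusion}

Combining Proposition \ref{p:cone}, Corollary \ref{c:descent}, Proposition \ref{p:pair} and Theorem \ref{thm:nopair}, we obtain:

\begin{cor}\label{c:none}
If $\cO_{1}$ and $\cO_{2}$ are regular orbits meeting $\fu$, then $\cO_{1}\times\cO_{2}$ has no admissible system.
\end{cor}

\begin{thm}\label{thm:main}
Let $F_{1},\dots,F_{8}$ be real integrals of the geodesic flow on $M=SU(3)/\Gamma$ which are polynomial in the momenta, independent, and in involution. Then some complex linear combination of the $X_{F_{i}}$ is not semicomplete on $T^{*}M_{\C}$. In particular, the system is not algebraically completely integrable.
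\end{thm}

\begin{proof}
The first assertion follows from Proposition \ref{p:orbits} and Corollary \ref{c:none}. A translation invariant vector field on a commutative algebraic group is complete, so it is semicomplete on every open subset. If the system were algebraically completely integrable, each linear combination of the $X_{F_{i}}$ would be semicomplete on the general level set, and hence everywhere by Lemma \ref{l:semi} (1).
\end{proof}

\begin{thm}\label{thm:orbit}
Let $\cO\subset\fg$ be a regular orbit meeting $\fu$, and let $f_{1},f_{2},f_{3}\in\C[\cO]^{\Gamma}$ be real, independent, and in involution. Then some complex linear combination of the $X_{f_{i}}$ is not semicomplete modulo $\Gamma$.
\end{thm}

\begin{proof}
Suppose not. By \cite{KW}, the Gelfand-Zeitlin functions give three independent commuting functions on $\cO$ whose linear combinations have complete flows, and we may take them to be real. Place these on the first factor of $\cO\times\cO$, and the $f_{i}$ on the second. By Lemma \ref{l:semi} (4), the six functions generate an admissible system. This contradicts Corollary \ref{c:none}.
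\end{proof}

\begin{rem}\label{r:open}
If the condition on the flows is dropped from Definition \ref{d:adm}, the arguments of Section \ref{s:degen} still produce two independent commuting elements of $\C[Y]^{\Gamma}$. So the conjecture of Bolsinov and Jovanovi\'c for $SU(3)/\Gamma$ implies that the four dimensional cone $Y/\oG$ has a polynomial integrable system. Single-valuedness enters the rest of the proof only through Proposition \ref{p:divisor}. Without it, the general fibre might be a surface of general type, for example a branched cover of an abelian surface, and then we have no bound on $A(\nu)$. We do not know whether such a system exists.
\end{rem}

\end{document}
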